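\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\sq}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Neumann--Dirichlet inequalities in hyperbolic space]{Neumann--Dirichlet eigenvalue inequalities on hyperbolic domains of arbitrary topology}
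\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazzeo proved in 1991 that the Neumann and Dirichlet eigenvalues of a bounded domain in the hyperbolic space $\HH^d$ satisfy $\mu_{k+1} \leq \lambda_k$. We improve this to $\mu_{k+2} \leq \lambda_k$ for all $k$ and all bounded Lipschitz domains, provided that $d \leq 6$ or $d$ is even. In the hyperbolic plane, where the shift two is optimal, we show that the inequality is strict, however many holes the domain has.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded, connected Lipschitz domain in the hyperbolic space $\HH^d$ of curvature $-1$ and dimension $d \geq 2$. We write
\begin{align*}
 0 = \mu_1 < \mu_2 \leq \mu_3 \leq \dots \qquad \text{and} \qquad 0 < \lambda_1 < \lambda_2 \leq \lambda_3 \leq \dots
\end{align*}
for the Neumann and the Dirichlet eigenvalues of the Laplace--Beltrami operator on $\Omega$, repeated according to multiplicity. Our results are the following.

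\begin{theorem}\label{thm:main}
Assume that $d \leq 6$ or that $d$ is even. Then each bounded Lipschitz domain $\Omega \subset \HH^d$ satisfies
\begin{align*}
 \mu_{k+2} \leq \lambda_k \quad \text{for all } k \in \N.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:plane}
Each bounded Lipschitz domain $\Omega \subset \HH^2$, simply connected or not, satisfies
\begin{align*}
 \mu_{k+2} < \lambda_k \quad \text{for all } k \in \N.
\end{align*}
\end{theorem}

For domains in $\R^d$ one has $\mu_{k+1} < \lambda_k$ by the work of Friedlander \cite{F91} and Filonov \cite{F04}. The inequality $\mu_{k+d} \leq \lambda_k$, proven for convex domains by Payne \cite{P55} and by Levine and Weinberger \cite{LW86}, is conjectured to hold without convexity; see \cite[Conjecture 3.2.42]{LMP}. Rohleder established it for simply connected planar domains \cite{R25} and recently showed that it is strict there \cite{R26}. For $k = 1$ and arbitrary topology, $\mu_3 < \lambda_1$ is due to Tang and Zhang \cite{TZ26} in $\R^2$ and to Filonov \cite{F26} in $\R^d$, $d \geq 3$.

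In hyperbolic space, Mazzeo \cite{M91} proved $\mu_{k+1} \leq \lambda_k$. Hua, M\"unch and Zhang \cite{HMZ26} carried the method of \cite{R25} over to curved surfaces. In $\HH^2$ they obtained $\mu_{3 - \beta_1} \leq \lambda_1$, where $\beta_1$ is the first Betti number, and $\mu_3 < \lambda_1$ for smooth, simply connected domains. This improves on Mazzeo's inequality when $d = 2$, $k = 1$ and $\beta_1 = 0$. Theorem \ref{thm:plane} settles the hyperbolic version of the above conjecture in dimension two. In higher dimensions we obtain the shift two rather than $d$, and we do not cover odd $d \geq 7$; cf.\ Remark \ref{rem:odd}.

Following \cite{R25,R26}, our trial spaces are made from copies of the Dirichlet eigenfunctions by means of a first-order factorization. Our argument also resembles a step in \cite{R26}. There, if the strict inequality fails, one obtains a pencil of maps between two spaces of the same dimension. It has a singular member by the fundamental theorem of algebra, and this is excluded by unique continuation. We use a family of trial spaces indexed by first-order factorizations of the wave operator on Minkowski space. A singular member is then forced by a winding number if $d = 2$, and by its K-theoretic analogues if $d \geq 3$. The trial spaces are obtained by solving the first-order equations on the whole space, so the topology of $\Omega$ does not enter the count. At the boundary of the parameter set they include the spaces of \cite{F04}, formed with the plane waves of \cite{M91}.

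\section{Preliminaries}

We use the Klein model. Thus $\HH^d$ is the unit ball $\BB \subset \R^d$, $\overline\Omega \subset \BB$, and with $\varrho (y) = 1 - |y|^2$ the inverse metric and the volume are
\begin{align*}
 g^{ij} = \varrho \, (\delta_{ij} - y_i y_j), \qquad d\mathrm{vol} = \varrho^{-(d+1)/2} \, dy.
\end{align*}
The symbols $\nabla$ and $\Delta$ without subscript are Euclidean, and the dot product is bilinear. By $(\cdot, \cdot)$ and $\| \cdot \|$ we denote the inner product and norm of $L^2 (\R^d)$, and by $\| \cdot \|_\Omega$ the norm of $L^2 (\Omega)$. Functions in $H_0^1 (\Omega)$ are extended by zero.

Recall that $\lambda_1 > (d-1)^2/4$; see \cite{McK70}. Fix $\lambda \geq \lambda_1$, define $t > 0$ by $\lambda = (d-1)^2/4 + t^2$, and set
\begin{align*}
 s := \frac{d-1}{2} + i t, \qquad T := y \cdot \nabla + s.
\end{align*}
Then $|s|^2 = \lambda$, the formal adjoint of $T$ is $-(T+1)$, and $\partial_j T = (T+1) \partial_j$.

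The next lemma expresses the classical fact that eigenfunctions on $\HH^d$ extend to homogeneous solutions of the wave equation, with $-T$ playing the role of the time derivative.

\begin{lemma}\label{lem:klein}
If $u = \varrho^{s/2} w$, then $|u|^2 \, d\mathrm{vol} = \varrho^{-1} |w|^2 \, dy$ and
\begin{align}\label{eq:klein}
 \big( |\nabla_g u|_g^2 - \lambda |u|^2 \big) \, d\mathrm{vol} = \big( |\nabla w|^2 - |T w|^2 \big) \, dy.
\end{align}
Moreover, for each $p \in \C$,
\begin{align}\label{eq:operator}
 \big( - \Delta_g - p (d - 1 - p) \big) (\varrho^{p/2} w) = \varrho^{p/2 + 1} \big( - \Delta + (y \cdot \nabla + p) (y \cdot \nabla + p + 1) \big) w.
\end{align}
\end{lemma}

\begin{proof}
The first identity is clear. With $X := \nabla w - s \varrho^{-1} w y$ we have $\nabla u = \varrho^{s/2} X$, so that
\begin{align}\label{eq:energy}
 |\nabla_g u|_g^2 \, d\mathrm{vol} = \big( |X|^2 - |y \cdot X|^2 \big) \, dy.
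\end{align}
Expanding the squares gives
\begin{align*}
 |X|^2 - |y \cdot X|^2 = |\nabla w|^2 - |y \cdot \nabla w|^2 - 2 \Real \big( \overline{s w} \, y \cdot \nabla w \big) + \lambda |y|^2 \varrho^{-1} |w|^2,
\end{align*}
and subtracting $\lambda \varrho^{-1} |w|^2$ yields \eqref{eq:klein}. Polarization and integration by parts give \eqref{eq:operator} for $p = s$, for every $t > 0$. After division by $\varrho^{p/2}$ both sides are polynomials in $p$, so the identity holds for all $p$.
\end{proof}

From now on each function $u$ on $\Omega$ is represented by $w = \varrho^{-s/2} u$. Orthogonality of eigenfunctions then refers to the weight $\varrho^{-1}$, and the form of $- \Delta_g - \lambda$ becomes
\begin{align*}
 \sq [w, v] := \int_\Omega \big( \nabla w \cdot \overline{\nabla v} - T w \, \overline{T v} \big), \qquad w, v \in H^1 (\Omega).
\end{align*}
We abbreviate $\sq [w] = \sq [w, w]$ and write $\sq_{\R^d}$ for the same integral over $\R^d$. For vector-valued functions we sum over the components.

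We consider operators of the form
\begin{align}\label{eq:class}
 B = B_0 T + \sum_{j = 1}^d B_j \partial_j
\end{align}
with constant matrix coefficients. Replacing each coefficient by its adjoint gives an operator $B^\dagger$. The \emph{symbol} of $B$ is $b (\theta, \tau) := B_0 \tau + \sum_j B_j \theta_j$, where $(\theta, \tau) \in \Sp^{d-1} \times \R$.

Let $w \in H^1_{\rm loc} (\BB)$ and let $f \in H^1 (\R^d)$ have compact support in $\BB$. The above properties of $T$ give $(\partial_j w, T f) = (T w, \partial_j f)$, and also $(\partial_j w, \partial_i f) = (\partial_i w, \partial_j f)$; this is seen first for smooth $f$ and then by density. Hence
\begin{align}\label{eq:swap}
 (B w, C f) = (C^\dagger w, B^\dagger f)
\end{align}
whenever $B$ and $C$ are of the form \eqref{eq:class} and $C$ has scalar coefficients.

We invert such operators with a transform similar to the translation representation of Lax and Phillips \cite{LP67}. Let $f \in H^1 (\R^d)$ have compact support and unitary Fourier transform $\widehat f$. For $\theta \in \Sp^{d-1}$ put
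\begin{align*}
 G_f (\theta, r) := r^{d - s} \widehat f (r \theta) \quad \text{if } r > 0, \qquad G_f (\theta, r) := 0 \quad \text{if } r \leq 0.
\end{align*}
For a function $V$ on $\Sp^{d-1} \times \R$ we write $V' = \partial_r V$ and
\begin{align*}
 \widetilde V (\theta, \tau) := (2 \pi)^{-1/2} \int_\R V (\theta, r) e^{i r \tau} \, dr.
\end{align*}
The norm of $L^2 (\Sp^{d-1} \times \R)$ is also denoted by $\| \cdot \|$. If $m (\theta, \tau)$ is a matrix function with $(1 + |\tau|) m \widetilde G_f \in L^2$, we define $w = \Op (m) f$ by
\begin{align}\label{eq:Op}
 \widetilde V = m \widetilde G_f, \qquad \widehat w (r \theta) = r^{s - d} V (\theta, r), \quad r > 0.
\end{align}

\begin{lemma}\label{lem:calculus}
Let $f, m, V, w$ be as above, and let $B, C$ be of the form \eqref{eq:class}, with symbols $b, c$. Then the following hold.
\begin{enumerate}
 \item[(i)] $w \in H^1_{\rm loc} (\R^d)$, and $\|w\|_{H^1 (\BB)}$ is bounded by a constant times $\| (1 + |\tau|) m \widetilde G_f \|$.
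 \item[(ii)] $(1 + |\tau|) \widetilde G_f \in L^2$, $\Op (1) f = f$, $\|B f\| = \|b \widetilde G_f\|$, and $\|B w\| \leq \|b m \widetilde G_f\|$.
 \item[(iii)] If $b m = c$, then $B w = C f$ on $\R^d$.
 \item[(iv)] $\sq_{\R^d} [w] = \int_{\Sp^{d-1}} \int_0^\infty ( |V|^2 - |V'|^2 ) \, dr \, d\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $V, V' \in L^2$, and thus $\sup_r |V (\cdot, r)| \in L^2 (\Sp^{d-1})$. Since $|r^{s-d}| r^{d-1} = r^{(d-3)/2}$, the function $\widehat w$ is integrable on $\{ |\xi| < 1 \}$. It is square integrable on $\{ |\xi| > 1 \}$. So $w \in L^\infty + L^2$, with the required bound.

The map $(\cU h) (\theta, r) := r^{\overline s} \, \widehat h (r \theta)$ is unitary from $L^2 (\R^d)$ onto $L^2 (\Sp^{d-1} \times (0, \infty))$. We have $\widehat{T w} = - \diver (\xi \widehat w) + s \widehat w$. The divergence has no singular part at the origin, because $r^d \widehat w (r \theta) = r^s V (\theta, r) \to 0$ in $L^2 (\Sp^{d-1})$ as $r \to 0$. Therefore
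\begin{align*}
 \cU \partial_j w = i \theta_j V \quad \text{and} \quad \cU T w = - V' \qquad \text{for } r > 0.
\end{align*}
This proves (i) and (iv). It also shows that $\cU B w$ is the restriction to $r > 0$ of the function whose transform is $i b \widetilde V$.

The same formulas hold for $f$ and $G_f$. As $\widehat f$ is smooth, $G_f$ is continuous at $r = 0$, and hence $G_f, G_f' \in L^2$. Now (ii) and (iii) follow from Plancherel's theorem.
\end{proof}

For $\zeta \in \C^d$ with $|\zeta| \leq 1$ define
\begin{align*}
 e_\zeta (y) := (1 + \zeta \cdot y)^{-s}, \quad y \in \BB, \qquad \text{and} \qquad S_\zeta := T + \overline\zeta \cdot \nabla.
\end{align*}
Then
\begin{align}\label{eq:wave}
 T e_\zeta = s (1 + \zeta \cdot y)^{-s-1} \quad \text{and} \quad \nabla e_\zeta = - \zeta \, T e_\zeta.
\end{align}
For $\zeta$ in the unit sphere $\Sp^{2d-1} \subset \C^d$ let
\begin{align*}
 W_\zeta := \Op \left( \frac{\tau + \zeta \cdot \theta}{\tau + \overline\zeta \cdot \theta} \right).
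\end{align*}
This multiplier has modulus one, so $W_\zeta f \in H^1 (\BB)$ depends continuously on $\zeta$ by dominated convergence. For real $\zeta$ we have $W_\zeta f = f$.

\begin{proposition}\label{prop:scalar}
Let $|\zeta| = 1$. Assume that $f \in H^1 (\R^d)$ has compact support in $\BB$ and that $S_\zeta^\dagger f = 0$ outside $\Omega$. Then $v := W_\zeta f$ satisfies $\sq [v, e_\zeta] = 0$, and for each $c \in \C$
\begin{align}\label{eq:scalar}
 \sq [v + c e_\zeta] \leq \sq_{\R^d} [f] - \int_{\R^d \setminus \Omega} \big( |\nabla v|^2 - |\overline\zeta \cdot \nabla v|^2 \big) \leq \sq_{\R^d} [f].
\end{align}
Moreover, $v + c e_\zeta$ vanishes on $\Omega$ only if $f = 0$ and $c = 0$.
\end{proposition}

\begin{proof}
Let $V$ correspond to $v$ as in \eqref{eq:Op}. Since $|\widetilde V| = |\widetilde G_f|$, the integral of $|V|^2 - |V'|^2$ over $\Sp^{d-1} \times \R$ equals $\sq_{\R^d} [f]$. For $r < 0$ we have $V' = i (\overline\zeta \cdot \theta) V$ and thus $|V'| \leq |V|$. By Lemma \ref{lem:calculus} (iv), $\sq_{\R^d} [v] \leq \sq_{\R^d} [f]$. Furthermore $S_\zeta v = S_\zeta^\dagger f$, so $T v = - \overline\zeta \cdot \nabla v$ outside $\Omega$. This gives \eqref{eq:scalar} for $c = 0$.

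By \eqref{eq:wave} we have $\sq [e_\zeta] = 0$ and $S_\zeta e_\zeta = 0$. Using \eqref{eq:swap} we get
\begin{align*}
 \sq [v, e_\zeta] = - \int_\Omega S_\zeta v \, \overline{T e_\zeta} = - (S_\zeta^\dagger f, T e_\zeta) = - (T f, S_\zeta e_\zeta) = 0,
\end{align*}
and \eqref{eq:scalar} follows for all $c$.

If $v + c e_\zeta = 0$ on $\Omega$, then applying $S_\zeta$ shows that $S_\zeta^\dagger f$ vanishes on $\Omega$, and hence on $\R^d$. Its symbol is non-zero almost everywhere, so $f = 0$ by Lemma \ref{lem:calculus} (ii). Then also $c = 0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The case $d = 2$ is contained in Theorem \ref{thm:plane}, so let $d \geq 3$. Throughout this section we assume, for a contradiction, that $\lambda_k < \mu_{k+2}$ for some $k \geq 1$, and we fix $\lambda \in (\lambda_k, \mu_{k+2})$.

Approximating the first $k$ Dirichlet eigenfunctions, we find a $k$-dimensional space $E \subset C_c^\infty (\Omega)$ on which $\sq \leq 0$. Next, choose functions in $C_c^\infty (\Omega)$ within $L^2$-distance $\delta$ of the first $k + 1$ orthonormal Neumann eigenfunctions. On their orthogonal complement the Rayleigh quotient is at least $\mu_{k+2} (1 - (k+1) \delta^2)$, which exceeds $\lambda$ for small $\delta$. Absorbing the weight, we obtain $\psi_1, \dots, \psi_{k+1} \in C_c^\infty (\Omega)$ such that $\Pi w := ((w, \psi_j))_{j = 1}^{k+1} \in \C^{k+1}$ satisfies
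\begin{align}\label{eq:Pi}
 w \in H^1 (\Omega), \quad \sq [w] \leq 0, \quad \Pi w = 0 \qquad \Longrightarrow \qquad w = 0.
\end{align}
This remains true for vector-valued $w$ if $\Pi$ acts componentwise. By Proposition \ref{prop:scalar},
\begin{align*}
 R (\zeta) : E \oplus \C \to \C^{k+1}, \qquad R (\zeta) (f, c) := \Pi (W_\zeta f + c e_\zeta),
\end{align*}
is a continuous family of isomorphisms on $\Sp^{2d-1}$.

Let $N := 2^{\lfloor d/2 \rfloor}$. Choose Hermitian $N \times N$ matrices with $\gamma_i \gamma_j + \gamma_j \gamma_i = 2 \delta_{ij}$ and write $\gamma (\xi) = \sum_j \xi_j \gamma_j$. For $\omega \in \Sp^{d-1}$ let
\begin{align*}
 P_\pm := \tfrac12 (1 \pm \gamma (\omega)), \qquad \Sigma^\pm_\omega := \ran P_\pm.
\end{align*}
We need two standard facts; see \cite{ABS64}.
\begin{enumerate}
 \item[(a)] If $d$ is even, there is a splitting $\C^N = Z^+ \oplus Z^-$ into subspaces of dimension $N/2$ which are interchanged by each $\gamma_j$. The unitary maps $\sigma (\omega) := \gamma (\omega) |_{Z^-} : Z^- \to Z^+$ represent a generator of the stable homotopy group $\pi_{d-1} (U) \cong \Z$.
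 \item[(b)] If $d$ is odd, the bundles $\Sigma^\pm$ over $\Sp^{d-1}$ have the Chern characters $\ch \Sigma^\pm = N/2 \pm \chi$, where $\chi$ generates $H^{d-1} (\Sp^{d-1}; \Z)$.
\end{enumerate}

Our trial spaces depend on $\omega \in \Sp^{d-1}$ and on $\beta \in \C$ with $|\beta| \leq 1$. Let $\kappa := (1 - |\beta|^2)^{1/2}$, and let $\theta_\perp$ and $\nabla_\perp$ be the parts of $\theta$ and $\nabla$ orthogonal to $\omega$. Define
\begin{align*}
 L := \omega \cdot \nabla + \beta T, \qquad S := S_{\beta \omega}, \qquad A := \kappa \gamma (\nabla_\perp) + P_+ L - P_- L^\dagger.
\end{align*}
Expanding the squares gives the pointwise identity
\begin{align}\label{eq:lorentz}
 \kappa^2 \big( |\nabla w|^2 - |T w|^2 \big) = \kappa^2 |\nabla_\perp w|^2 + |L w|^2 - |S w|^2.
\end{align}
The symbols of $L$, $S^\dagger$ and $A$ are, respectively,
\begin{align*}
 l = \theta \cdot \omega + \beta \tau, \qquad n = \tau + \beta \, \theta \cdot \omega, \qquad a = \gamma \big( \kappa \theta_\perp + (\Real l) \omega \big) + i \Imag l.
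\end{align*}
They satisfy
\begin{align}\label{eq:symbols}
 a^* a = a a^* = h I, \qquad h := \kappa^2 |\theta_\perp|^2 + |l|^2 = |n|^2 + \kappa^2 (1 - \tau^2).
\end{align}
We set $m := n a^{-1}$, which is defined almost everywhere. Its operator norm satisfies $|m|^2 = |n|^2 / h$, so \eqref{eq:symbols} gives
\begin{align}\label{eq:mBound}
 |m| \leq 1 + |\tau| / |\theta_\perp|.
\end{align}
For $f \in E \otimes \C^N$ and $c \in \C^N$ let
\begin{align*}
 \Phi_{\beta, \omega} (f, c) := \Op (m) f + e_{\beta \omega} c.
\end{align*}
If $|\beta| = 1$, then $l = \beta \overline n$ and $a = l P_+ - \overline l P_-$. Consequently
\begin{align}\label{eq:boundary}
 \Phi_{\beta, \omega} (f, c) = \overline\beta \, W_{\beta \omega} P_+ f - \beta P_- f + e_{\beta \omega} c \qquad \text{if } |\beta| = 1.
\end{align}

\begin{lemma}\label{lem:continuity}
The map $\Phi_{\beta, \omega}$ is well-defined, and $\Pi \Phi_{\beta, \omega}$ is continuous in $(\beta, \omega)$ on $\{ |\beta| \leq 1 \} \times \Sp^{d-1}$.
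\end{lemma}

\begin{proof}
As $\widehat f$ is a Schwartz function and $\Real (d - s) \geq 2$, the functions $G_f (\theta, \cdot)$ are bounded in $H^2 (\R) \cap L^1 (\R)$, uniformly in $\theta$. In particular, $\widetilde G_f$ is bounded.

We first check that $(1 + |\tau|) m \widetilde G_f \in L^2$. This is clear for $|\beta| = 1$, where $|m| = 1$, and for $\beta = 0$, where $|m| = |\tau|$. For $0 < |\beta| < 1$ the function $m$ is bounded for large $|\tau|$, so it suffices that $1/h$ is locally integrable. If $\beta$ is not real, then $h$ has no zeros. If $\beta$ is real, then $\int_\R h^{-1} \, d\tau = \pi / (|\beta| \kappa |\theta_\perp|)$, which is integrable over $\Sp^{d-1}$ since $d \geq 3$.

Let $\psi \in C_c^\infty (\Omega)$. Put $K (\theta, r) := r^{\overline s - 1} \widehat\psi (r \theta)$ for $r > 0$ and $K := 0$ otherwise. Since $d \geq 3$, the functions $K (\theta, \cdot)$ are uniformly bounded in $L^2 (\R)$. We have
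\begin{align*}
 (\Op (m) f, \psi) = \int_{\Sp^{d-1}} \int_\R m \, \widetilde G_f \, \overline{\widetilde K} \, d\tau \, d\theta.
\end{align*}
Fix $(\beta_0, \omega_0)$. For $\theta \neq \pm \omega_0$ the inner integral is continuous at $(\beta_0, \omega_0)$, by \eqref{eq:mBound} and dominated convergence. It is also bounded by a constant times $1 / |\theta_\perp|$, whose norm in $L^{3/2} (\Sp^{d-1})$ is finite and independent of $\omega$. Vitali's convergence theorem gives the continuity of the double integral. The term $e_{\beta \omega} c$ is clearly continuous.
\end{proof}

The next proposition is the main ingredient of the proof.

\begin{proposition}\label{prop:trial}
Let $f \in E \otimes \C^N$ and $c \in \C^N$, and assume that $\beta$ is real or $c \in \Sigma_\omega^+$. Then $\sq [\Phi_{\beta, \omega} (f, c)] \leq 0$, and $\Pi \Phi_{\beta, \omega} (f, c) = 0$ only if $f = 0$ and $c = 0$.
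\end{proposition}

\begin{proof}
For $|\beta| = 1$ both claims follow from \eqref{eq:boundary}, Proposition \ref{prop:scalar} and \eqref{eq:Pi}, applied to the components in an orthonormal basis adapted to $\Sigma_\omega^+ \oplus \Sigma_\omega^-$.

Let $|\beta| < 1$ and $w := \Phi_{\beta, \omega} (f, c)$. By \eqref{eq:wave}, both $\nabla_\perp$ and $L$ annihilate $e_{\beta \omega}$. Since $L^\dagger = L$ or $P_- c = 0$, also $A (e_{\beta \omega} c) = 0$. Thus Lemma \ref{lem:calculus} and \eqref{eq:symbols} give $A w = S^\dagger f$ in $\BB$ and
\begin{align}\label{eq:upper}
 \kappa^2 \|\nabla_\perp w\|_\Omega^2 + \|L w\|_\Omega^2 \leq \| h^{1/2} m \widetilde G_f \|^2 = \| n \widetilde G_f \|^2 = \|S^\dagger f\|^2.
\end{align}
They also give
\begin{align*}
 \|A^\dagger f\|^2 = \| h^{1/2} \widetilde G_f \|^2 = \|S^\dagger f\|^2 + \kappa^2 \sq [f] \leq \|S^\dagger f\|^2.
\end{align*}
As $A^\dagger f$ is supported in $\Omega$, it follows from \eqref{eq:swap} that
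\begin{align*}
 \|S^\dagger f\|^2 = (A w, S^\dagger f) = (S w, A^\dagger f) \leq \|S w\|_\Omega \, \|S^\dagger f\|.
\end{align*}
Hence $\|S^\dagger f\| \leq \|S w\|_\Omega$. Together with \eqref{eq:upper} and \eqref{eq:lorentz} this yields $\sq [w] \leq 0$.

If $\Pi w = 0$, then $w = 0$ on $\Omega$ by \eqref{eq:Pi}. So $S^\dagger f = 0$, which implies $f = 0$ and then $c = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Case 1: $d$ is even.} Let $0 \leq \beta \leq 1$. Then $l$ is real, so $m$ maps $Z^-$ to $Z^+$. By Proposition \ref{prop:trial},
\begin{align*}
 M (\beta, \omega) := \Pi \Phi_{\beta, \omega} : (E \otimes Z^-) \oplus Z^+ \to \C^{k+1} \otimes Z^+
\end{align*}
is injective. The two spaces have the same d imension, so $M (\beta, \omega)$ is invertible. For $\beta = 0$ we have $m = \tau \gamma (\theta)$ and $e_0 = 1$, so $M (0, \omega)$ does not depend on $\omega$. By Lemma \ref{lem:continuity} and \eqref{eq:boundary}, the map
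\begin{align*}
 \omega \mapsto M (1, \omega) = (R (\omega) \otimes I) \circ \big( (I_E \otimes \sigma (\omega)) \oplus I \big)
\end{align*}
is therefore null-homotopic through isomorphisms. The first factor is null-homotopic as well, because $\Sp^{d-1}$ can be contracted within $\Sp^{2d-1}$. Hence $k [\sigma] = 0$ in $\pi_{d-1} (U)$, which contradicts (a).

{\bf Case 2: $d = 3$ or $d = 5$.} Now we use all $|\beta| \leq 1$ and the continuous family of injective maps
\begin{align*}
 M (\beta, \omega) := \Pi \Phi_{\beta, \omega} : (E \otimes \C^N) \oplus \Sigma^+_\omega \to \C^{k+1} \otimes \C^N.
\end{align*}
For $|\beta| = 1$, formula \eqref{eq:boundary} shows that
\begin{align*}
 \ran M (\beta, \omega) = (\C^{k+1} \otimes \Sigma_\omega^+) \oplus (\Pi E \otimes \Sigma_\omega^-),
\end{align*}
which is independent of $\beta$. Collapse the circle $|\beta| = 1$ to a point. The ranges then form a subbundle $\cV$ of the trivial bundle with fibre $\C^{k+1} \otimes \C^N$ over $\Sp^2 \times \Sp^{d-1}$. Its orthogonal complement $\cV^\perp$ has rank $N/2$.

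The bundle $\cV$ is obtained from $((E \oplus \C) \otimes \Sigma^+) \oplus (E \otimes \Sigma^-)$ by the clutching function $M (1, \omega)^{-1} M (\beta, \omega)$, $|\beta| = 1$. By \eqref{eq:boundary}, this function equals
\begin{align*}
 \Big( R (\omega)^{-1} R (\beta \omega) \, (\overline\beta I_E \oplus 1) \otimes I_{\Sigma^+} \Big) \oplus \Big( \beta I_E \otimes I_{\Sigma^-} \Big).
\end{align*}
Every map $\Sp^1 \times \Sp^{d-1} \to \Sp^{2d-1}$ is null-homotopic, as $d < 2d - 1$. So the factor $R (\omega)^{-1} R (\beta \omega)$ can be deformed to the identity, and
\begin{align*}
 \cV \cong (H \otimes \Sigma^+)^{\oplus k} \oplus (H^{-1} \otimes \Sigma^-)^{\oplus k} \oplus \Sigma^+.
\end{align*}
Here $H$ is a line bundle over $\Sp^2$ whose first Chern class $x$ generates $H^2 (\Sp^2; \Z)$. From (b) and $x^2 = 0$ we obtain $\ch \cV = k N + N/2 + \chi + 2 k x \chi$, that is,
\begin{align}\label{eq:chern}
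 \ch \cV^\perp = N/2 - \chi - 2 k x \chi.
\end{align}

If $d = 3$, then $\cV^\perp$ is a line bundle with $c_1 = - \chi$. The top component of its Chern character is $c_1^2 / 2 = 0$. If $d = 5$, then $\cV^\perp$ has rank two, so $c_3 = 0$, and \eqref{eq:chern} gives $c_1 = 0$ over $\mathbb{Q}$. The top component is $(c_1^3 - 3 c_1 c_2 + 3 c_3) / 6 = 0$. In both cases \eqref{eq:chern} forces $k = 0$, a contradiction.
\end{proof}

\begin{remark}\label{rem:odd}
Formula \eqref{eq:chern} is derived in the same way for every odd $d \geq 3$. For $d \geq 7$, however, the rank $N/2$ is at least $(d+1)/2$, and the rank alone no longer forces the top Chern class of $\cV^\perp$ to vanish. This is the only reason why these dimensions are missing in Theorem \ref{thm:main}.
\end{remark}

\section{Proof of Theorem \ref{thm:plane}}

Let $d = 2$. Throughout this section we assume, for a contradiction, that $\mu_{k+2} \geq \lambda_k$, and we take $\lambda := \lambda_k$. Increasing $k$ if necessary, we may assume that $\lambda_{k+1} > \lambda$.

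Let $E$ now be the span of the first $k$ Dirichlet eigenfunctions, so that $\sq \leq 0$ on $E$. Let $\Pi$ be the orthogonal projection onto the span of the first $k + 1$ Neumann eigenfunctions. The space
\begin{align*}
 \cK := \{ w \in H^1 (\Omega) : \sq [w, v] = 0 \text{ for all } v \in H^1 (\Omega) \}
\end{align*}
is the Neumann eigenspace for $\lambda$; it is finite-dimensional and possibly trivial. By the spectral theorem,
\begin{align}\label{eq:PiStrict}
 \sq [w] \leq 0, \quad \Pi w = 0 \qquad \Longrightarrow \qquad w \in \cK.
\end{align}

Let $O := \R^2 \setminus \overline\Omega$, let $O_\infty$ be its unbounded component, and let $\Gamma := \partial O_\infty$. We use unique continuation in the following form:
\begin{align}\label{eq:UC}
 w \in \cK, \quad w |_\Gamma = 0 \qquad \Longrightarrow \qquad w = 0.
\end{align}
Indeed, the extension of $w$ by zero across $\Gamma$ is a weak solution of an elliptic equation with analytic coefficients. In particular, $E \cap \cK = \{0\}$.

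Write $z = y_1 + i y_2$, $y^\perp = (- y_2, y_1)$ and $D_\pm := \partial_1 \pm i \partial_2$, so that $D_\pm^\dagger = D_\mp$. The Cauchy transform $\cC_\pm$ is the convolution with $1 / (2 \pi (y_1 \pm i y_2))$. For compactly supported $h \in L^2 (\R^2)$ it satisfies $D_\pm \cC_\pm h = h$ and, by Plancherel's theorem, $\|\nabla \cC_\pm h\| = \|h\|$. For its relation to the first Dirichlet eigenvalue in the Euclidean setting, see \cite{K26}.

\begin{lemma}\label{lem:cauchy}
If $f \in H_0^1 (\Omega)$, $c \in \C$ and $w = \cC_\pm T f + c$, then
\begin{align}\label{eq:cauchy}
 \sq [w] = \sq [f] - \|T w - D_\mp f\|_\Omega^2 - \int_O |\nabla w|^2.
\end{align}
Moreover, $w$ vanishes on $\Omega$ only if $f = 0$ and $c = 0$.
\end{lemma}

\begin{proof}
By \eqref{eq:swap} we have $\|T f\|^2 = (D_\pm w, T f) = (T w, D_\mp f)$. Since $\|D_\mp f\| = \|\nabla f\|$, it follows that
\begin{align*}
 \|T w - D_\mp f\|_\Omega^2 = \|T w\|_\Omega^2 - 2 \|T f\|^2 + \|\nabla f\|^2.
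\end{align*}
Combining this with $\|\nabla w\|_\Omega^2 = \|T f\|^2 - \int_O |\nabla w|^2$ gives \eqref{eq:cauchy}. If $w = 0$ on $\Omega$, then $T f = 0$, and $f = 0$ by Lemma \ref{lem:calculus} (ii). Then also $c = 0$.
\end{proof}

We apply this lemma to the translates of $\Omega$. For $\alpha \in \BB$ let $\varepsilon := (1 - |\alpha|^2)^{1/2}$ and consider the hyperbolic translation
\begin{align*}
 \Theta_\alpha (x) := \frac{\alpha + \varepsilon x + (1 + \varepsilon)^{-1} (\alpha \cdot x) \alpha}{1 + \alpha \cdot x}, \qquad \varrho (\Theta_\alpha (x)) = \frac{\varepsilon^2 \varrho (x)}{(1 + \alpha \cdot x)^2}.
\end{align*}
The map
\begin{align*}
 U_\alpha w := \varrho^{-s/2} \big( (\varrho^{s/2} w) \circ \Theta_\alpha^{-1} \big)
\end{align*}
sends functions on $\Omega$ to functions on $\Omega_\alpha := \Theta_\alpha (\Omega)$. By Lemma \ref{lem:klein} it preserves the weighted norm and the form $\sq$. Moreover, $U_\alpha e_\alpha$ is the constant $\varepsilon^{-s}$. For $(f, c) \in E \oplus \C$ we define
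\begin{align*}
 \Psi_\alpha^\pm (f, c) := \begin{cases} U_\alpha^{-1} \cC_\pm T U_\alpha f + c e_\alpha, & |\alpha| < 1, \\ (\alpha_1 \mp i \alpha_2) f + c e_\alpha, & |\alpha| = 1. \end{cases}
\end{align*}
By Lemma \ref{lem:cauchy} for $\Omega_\alpha$ and by Proposition \ref{prop:scalar}, each $\Psi_\alpha^\pm$ is injective and $\sq \leq 0$ on its range. Furthermore, $\Psi_\alpha^\pm (f, c) \in L^2 (\Omega)$ depends continuously on $\alpha \in \overline\BB$; see Lemma \ref{lem:limit}.

\begin{proposition}\label{prop:singular}
After replacing $\Omega$ by an isometric copy, there exist $f \in E$ and $c \in \C$ such that the restriction of $w = \cC_+ T f + c$ to $\Omega$ is a non-zero element of $\cK$.
\end{proposition}

\begin{proof}
The maps $\Pi \Psi_\alpha^\pm$ act between fixed spaces of dimension $k + 1$. Let $\delta_\pm (\alpha)$ be their determinants with respect to fixed bases.

First let $|\alpha| = 1$, and assume that $\Pi (f + c e_\alpha) = 0$ with $f \in E$. Then $f + c e_\alpha \in \cK$ by \eqref{eq:PiStrict}. For each real unit vector $\omega$, Proposition \ref{prop:scalar} and \eqref{eq:wave} give
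\begin{align*}
 0 = \sq [f + c e_\alpha, e_\omega] = c \, (\alpha \cdot \omega - 1) \int_\Omega T e_\alpha \, \overline{T e_\omega}.
\end{align*}
Taking $\omega \neq \alpha$ close to $\alpha$ yields $c = 0$, and then $f \in E \cap \cK = \{0\}$. Hence $\delta_\pm$ have no zeros on the unit circle.

On that circle, $\delta_- (\alpha) / \delta_+ (\alpha) = (\alpha_1 + i \alpha_2)^{2k}$ has winding number $2k \neq 0$. So one of the functions $\delta_\pm$ vanishes at some $\alpha \in \BB$. By \eqref{eq:PiStrict}, the range of the corresponding map $\Psi_\alpha^\pm$ contains a non-zero element of $\cK$. We replace $\Omega$ by $\Omega_\alpha$ and, if necessary, apply the reflection $y_2 \mapsto - y_2$, which interchanges $\cC_+$ and $\cC_-$.
\end{proof}

It remains to rule out this equality case.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $f, c, w$ be as in Proposition \ref{prop:singular}. Since $\sq [w] = 0$ and $\sq [f] \leq 0$, identity \eqref{eq:cauchy} gives
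\begin{align}\label{eq:equality}
 T w = D_- f \quad \text{in } \Omega, \qquad \nabla w = 0 \quad \text{in } O.
\end{align}

{\bf Step 1.} We introduce a potential for $w$. The function $\psi := \cC_+ f \in H^2_{\rm loc} (\R^2)$ is holomorphic in $O$ and vanishes at infinity. We have $D_+ (T - 1) \psi = T D_+ \psi = T f$, so Liouville's theorem gives
\begin{align*}
 w = (T - 1) \psi + c.
\end{align*}
For large $|z|$ write $\psi = \sum_{j \geq 1} b_j z^{-j}$. Then $(T - 1) \psi = \sum_{j \geq 1} (s - 1 - j) b_j z^{-j}$ is constant by \eqref{eq:equality}. As $s$ is not an integer, all $b_j$ vanish. Thus $\psi = 0$ in $O_\infty$.

Consequently $\varphi := D_- \psi \in H^1 (\R^2)$ has compact support in $\BB$. From $D_+ \varphi = D_- f$ and $T \varphi = D_- w$ we get
\begin{align}\label{eq:phi}
 D_+ \varphi = T w, \quad T \varphi = D_- w \quad \text{in } \Omega, \qquad D_+ \varphi = T \varphi = 0 \quad \text{in } O.
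\end{align}

{\bf Step 2.} We show that $\varphi$ vanishes in the bounded components of $O$ as well. Assume the contrary. Then $\widetilde E := E + \C \varphi \subset H^1 (\R^2)$ has dimension $k + 1$, and each $h \in \widetilde E$ satisfies $D_+ h = T h = 0$ in $O$. By \eqref{eq:phi} and \eqref{eq:swap},
\begin{align*}
 \sq_{\R^2} [\varphi, h] = (D_+ \varphi, D_+ h) - (T \varphi, T h) = (T w, D_+ h) - (D_- w, T h) = 0.
\end{align*}
Hence $\sq_{\R^2} \leq 0$ on $\widetilde E$.

Let $\eta \in \C$ with $|\eta| = 1$, and put $\zeta := \eta \, (1, i) / \sqrt 2$. Then $S_\zeta^\dagger = T + \eta D_+ / \sqrt 2$, so Proposition \ref{prop:scalar} applies to all $h \in \widetilde E$. It shows that $W_\zeta \widetilde E + \C e_\zeta$, restricted to $\Omega$, is a space of dimension $k + 2$ on which $\sq \leq 0$. By \eqref{eq:PiStrict} it contains a non-zero element $v + c' e_\zeta$ of $\cK$, where $v \in W_\zeta \widetilde E$.

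The integrand in \eqref{eq:scalar} equals $|D_+ v|^2 / 2$, and it must vanish. So $v$ is holomorphic in $O$. There $S_\zeta v = 0$, that is,
\begin{align*}
 (z + \sqrt 2 \, \overline\eta) \, \frac{dv}{dz} + s v = 0.
\end{align*}
The local solutions are the multiples of $(z + \sqrt 2 \, \overline\eta)^{-s}$, which is not single-valued near infinity. Therefore $v = 0$ in $O_\infty$ and on $\Gamma$. By \eqref{eq:UC}, $c' \neq 0$.

Thus, for every $\eta$, the function $e_\zeta = (1 + \eta z / \sqrt 2)^{-s}$ restricted to $\Gamma$ lies in the finite-dimensional space of traces of $\cK$. Taking Fourier coefficients with respect to $\eta$, we find that this space contains $z^j |_\Gamma$ for all $j \geq 0$. These functions are linearly independent, a contradiction.

{\bf Step 3.} We show that $\Omega$ is rotationally symmetric. By Step 2, $\nabla \psi = 0$ in $O$, so $\vartheta := y^\perp \cdot \nabla \psi$ belongs to $H_0^1 (\Omega)$. By \eqref{eq:equality},
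\begin{align}\label{eq:psi}
 \Delta \psi = D_- f = T (T - 1) \psi + s c \quad \text{in } \Omega.
\end{align}
The operator $y^\perp \cdot \nabla$ commutes with $\Delta$ and $T$, and hence $\Delta \vartheta = T (T - 1) \vartheta$ in $\Omega$. According to \eqref{eq:operator} with $p = s - 1$, the function $\varrho^{(s-1)/2} \vartheta \in H_0^1 (\Omega)$ solves the eigenvalue equation for $- \Delta_g$ with the non-real parameter
\begin{align*}
 (s - 1) (2 - s) = \lambda - 1 + 2 i t.
\end{align*}
Therefore $\vartheta = 0$, and $\psi$ is radial on $\R^2$.

By \eqref{eq:psi}, $\psi$ is real analytic in $\Omega$. It is not constant there, since otherwise $f = 0$ and $s c = 0$, which would give $w = 0$. If a circle centred at the origin met both $\Omega$ and $O$, then $\nabla \psi$ would vanish near this circle, and thus throughout $\Omega$. So no such circle exists. It follows that $\overline\Omega$ and its interior $\Omega$ are invariant under rotations.

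{\bf Step 4.} We obtain the final contradiction by separating variables. Say that a function has \emph{mode} $j \in \Z$ if it equals $(z / |z|)^j$ times a radial function. Different modes are orthogonal, both for $\sq$ and in the weighted space $L^2$. The space $E$ is invariant under rotations and reflections. Let $j \geq 0$ be the largest mode occurring in $E$, and let $f_0 \in E \setminus \{0\}$ have this mode.

The function $w_+ := \cC_- T f_0$ has mode $j + 1$. By Lemma \ref{lem:cauchy} it is non-zero on $\Omega$ and satisfies $\sq [w_+] \leq 0$. If equality held, then $w_+$ would be locally constant in $O$, and hence zero there. It would then belong to $H_0^1 (\Omega)$ and be orthogonal to $E$, and $\lambda_{k+1} > \lambda$ would give $\sq [w_+] > 0$. So $\sq [w_+] < 0$. The same holds for the reflection $w_-$ of $w_+$, which has mode $- j - 1$.

Consequently $E \oplus \C w_+ \oplus \C w_-$ is a space of dimension $k + 2$ on which $\sq \leq 0$, and $\sq [u] = 0$ occurs in it only for $u \in E$. Since $E \cap \cK = \{0\}$, implication \eqref{eq:PiStrict} shows that $\Pi$ is injective on this space. This is impossible, as $\Pi$ has rank $k + 1$.
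\end{proof}

\begin{remark}
The index $k + 2$ in Theorem \ref{thm:plane} cannot be replaced by $k + 3$. For a geodesic disk of radius $r \to 0$, the quantities $r^2 \mu_4$ and $r^2 \lambda_1$ converge to the corresponding eigenvalues of the Euclidean unit disk. These are $(j_{2,1}')^2 \approx 9.33$ and $j_{0,1}^2 \approx 5.78$, so $\mu_4 > \lambda_1$ for small $r$.
\end{remark}

\appendix

\section{An observation on the Cauchy transform}

When $\Omega$ is translated towards the ideal boundary, its image in the Klein model becomes thin in the radial direction, and $\cC_\pm T$ approaches multiplication by a phase. The following lemma makes this precise.

\begin{lemma}\label{lem:limit}
For each $(f, c) \in E \oplus \C$, the maps $\alpha \mapsto \Psi_\alpha^\pm (f, c)$ are continuous from $\overline\BB$ to $L^2 (\Omega)$.
\end{lemma}

\begin{proof}
The function $e_\alpha$ depends continuously on $\alpha$, so let $c = 0$. In the open disk, $\Theta_\alpha$ depends smoothly on $\alpha$, and thus $U_\alpha f$ depends continuously on $\alpha$ in $H_0^1 (\BB)$. As $\cC_\pm T : H_0^1 (\BB) \to L^2 (\BB)$ is bounded, the continuity on $\BB$ follows.

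Now let $1/2 \leq |\alpha| < 1$ and $\omega := \alpha / |\alpha|$. We denote by $C$ constants independent of $\alpha$. It suffices to show that
\begin{align}\label{eq:goal}
 \big\| \Psi_\alpha^\pm (f, 0) - (\omega_1 \mp i \omega_2) f \big\|_\Omega \leq C \varepsilon.
\end{align}
For $y = \Theta_\alpha (x)$ we have $1 - \omega \cdot y = (1 - |\alpha|) (1 - \omega \cdot x) / (1 + \alpha \cdot x)$. Since $\overline\Omega \subset \BB$ is compact, it follows that
\begin{align}\label{eq:thin}
 C^{-1} \varepsilon^2 \leq \varrho (y) \leq C \varepsilon^2, \quad 0 < 1 - \omega \cdot y \leq C \varepsilon^2, \quad |y - \omega| \leq C \varepsilon \qquad \text{on } \Omega_\alpha.
\end{align}

Let $F := U_\alpha f$ and $X := \nabla F - s \varrho^{-1} F y$. By Lemma \ref{lem:klein} and \eqref{eq:energy}, the integrals of
\begin{align*}
 \varrho^{-1} |F|^2 \quad \text{and} \quad |X|^2 - |y \cdot X|^2 = \varrho |X|^2 + |y^\perp \cdot \nabla F|^2
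\end{align*}
over $\Omega_\alpha$ do not depend on $\alpha$. With \eqref{eq:thin} we obtain
\begin{align*}
 \|F\| \leq C \varepsilon, \qquad \|\nabla F\| \leq C / \varepsilon, \qquad \|y^\perp \cdot \nabla F\| \leq C.
\end{align*}
Since $(\omega_1 \mp i \omega_2) D_\pm = \omega \cdot \nabla \pm i \omega^\perp \cdot \nabla$, we have
\begin{align*}
 \cC_\pm T F - (\omega_1 \mp i \omega_2) F = \cC_\pm h, \qquad h := (y - \omega) \cdot \nabla F + s F \mp i \omega^\perp \cdot \nabla F.
\end{align*}
Writing $\omega^\perp = y^\perp - (y - \omega)^\perp$, we see from the above bounds that $\|h\| \leq C$.

By \eqref{eq:thin}, $\Omega_\alpha$ lies in a strip of width $\delta \leq C \varepsilon^2$. Use coordinates $x_1$ across and $x_2$ along this strip. Up to a unimodular constant, the kernel of $\cC_\pm$ is $1 / (2 \pi (x_1 \pm i x_2))$. For each $x_1 \neq 0$, convolution with this kernel in the variable $x_2$ is a Fourier multiplier of modulus at most one. Hence
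\begin{align*}
 \| (\cC_\pm h) (x_1, \cdot) \|_{L^2 (\R)} \leq \int_\R \| h (x_1', \cdot) \|_{L^2 (\R)} \, dx_1' \leq \delta^{1/2} \|h\|.
\end{align*}
It follows that $\|\cC_\pm h\|_{L^2 (\Omega_\alpha)} \leq \delta \|h\| \leq C \varepsilon^2$. So the norm of $\cC_\pm h$ on $\Omega_\alpha$ with weight $\varrho^{-1}$ is at most $C \varepsilon$. As $U_\alpha$ preserves the weighted norm, \eqref{eq:goal} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS64} M.~F.~Atiyah, R.~Bott, and A.~Shapiro, \emph{Clifford modules}, Topology 3 (1964), suppl.~1, 3--38.

\bibitem{F04} N.~Filonov, \emph{On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator}, Algebra i Analiz 16 (2004), 172--176; English transl.\ in St.~Petersburg Math.\ J.\ 16 (2005), 413--416.

\bibitem{F26} N.~Filonov, \emph{On the inequality $\mu_3 < \lambda_1$ for the eigenvalues of the Laplace operator}, arXiv:2610.13180.

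\bibitem{F91} L.~Friedlander, \emph{Some inequalities between Dirichlet and Neumann eigenvalues}, Arch.\ Rational Mech.\ Anal.\ 116 (1991), 153--160.

\bibitem{HMZ26} B.~Hua, F.~M\"unch, and H.~Zhang, \emph{Inequalities between Dirichlet and Neumann eigenvalues on surfaces}, Math.\ Ann.\ 395 (2026), article 49.

\bibitem{K26} D.~Kalaj, \emph{The $L^2$ norm of the interior Cauchy transform: beyond the first Dirichlet eigenvalue}, arXiv:2602.13740.

\bibitem{LP67} P.~D.~Lax and R.~S.~Phillips, \emph{Scattering Theory}, Academic Press, New York, 1967.

\bibitem{LW86} H.~A.~Levine and H.~F.~Weinberger, \emph{Inequalities between Dirichlet and Neumann eigenvalues}, Arch.\ Rational Mech.\ Anal.\ 94 (1986), 193--208.

\bibitem{LMP} M.~Levitin, D.~Mangoubi, and I.~Polterovich, \emph{Topics in Spectral Geometry}, Graduate Studies in Mathematics 237, American Mathematical Society, Providence, RI, 2023.

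\bibitem{M91} R.~Mazzeo, \emph{Remarks on a paper of Friedlander concerning inequalities between Neumann and Dirichlet eigenvalues}, Internat.\ Math.\ Res.\ Notices 1991, no.~4, 41--48.

\bibitem{McK70} H.~P.~McKean, \emph{An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature}, J.\ Differential Geometry 4 (1970), 359--366.

\bibitem{P55} L.~E.~Payne, \emph{Inequalities for eigenvalues of membranes and plates}, J.\ Rational Mech.\ Anal.\ 4 (1955), 517--529.

\bibitem{R25} J.~Rohleder, \emph{Inequalities between Neumann and Dirichlet Laplacian eigenvalues on planar domains}, Math.\ Ann.\ 392 (2025), 5553--5571.

\bibitem{R26} J.~Rohleder, \emph{A strict Neumann--Dirichlet eigenvalue inequality on planar domains}, arXiv:2611.31134.

\bibitem{TZ26} Q.~Tang and H.~Zhang, \emph{Neumann--Dirichlet eigenvalue comparison at the first Dirichlet threshold in the plane}, arXiv:2609.05893.

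\end{thebibliography}

\end{document}
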